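\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\bar\theta}

\title{Designing Markets for Screening with Arbitrary Costs:\\ Uniqueness and the Surplus Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which distributions of buyer types generate Pareto efficient outcomes under monopoly screening, for an arbitrary cost of quality. If net value increases with type, each nonnegative weight on profit selects exactly one market, and these markets trace the whole Pareto frontier. \citet{K26} proves this for smooth, strictly convex costs under a bound on the third derivative. We need no curvature bound, smoothness, or convexity, and selection may be adverse or advantageous. The optimal market is computed from one scalar differential equation. When higher types are weakly costlier to serve, the same equation gives maximum consumer surplus at every profit, and segmentation never raises this maximum. For nonseparable single-crossing payoffs, the frontier result survives under a monotonicity condition. A private-value example shows that single crossing alone is not enough.
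\end{abstract}

\section{Introduction}

A screening monopolist designs her menu for the population she faces. That population therefore determines both the surplus created and the part of it that buyers keep. \citet{K26} asks which populations are Pareto efficient when any distribution of types on an interval may be chosen. His main theorem shows that a market maximizing a consumer-oriented weighted sum of payoffs has a separating interior and an atom at the top. Its further conclusions are that this market is unique, that its lowest type is served, and that the weighted problems recover every efficient outcome. These require the cost of quality to satisfy $-xC'''/C''<2$. His results on convexity and segmentation require $-xC'''/C''<1$. The bounds make a first-order condition invertible, and they leave open whether the conclusions depend on the technology.

Our main result shows that they do not. Quality may range over any compact set that includes the option of no trade, and its cost may be any nonnegative lower semicontinuous function. Fixed costs, economies of scale, and finite product lines are all allowed. The type-dependent part of cost may rise or fall with type, provided net value is continuous and increasing. Each nonnegative weight on profit then selects one market, quality in that market is bounded away from zero, and the selected markets exhaust the Pareto frontier.

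The proof studies the designer's value as a function of the lowest feasible type. This function solves a scalar Hamilton--Jacobi equation and turns out to be concave for every technology. Concavity makes it an upper bound for all markets, including irregular ones. It also forces the best virtual value to increase with type, so that ties between virtual values occur at only countably many types and cannot affect the market.

When higher types are weakly costlier to serve, the method also handles every negative weight on profit. Maximum consumer surplus is then strictly concave in profit, and segmentation cannot increase it. We identify all attainable outcomes whose profit is at least the first-best surplus of the lowest type. This contains both convexity results of \citet{K26} and confines any nonconvexity to lower profits.

We finally ask whether the frontier result holds for all single-crossing payoffs. It does not. In an example with private values and no cost, two markets tie, some efficient outcome solves no weighted problem, and segmentation enlarges the frontier. For smooth single-crossing payoffs with concave, supermodular surplus, we still obtain an upper bound, and we give a condition under which exactly one market attains it.

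\subsection{Related literature}

The screening model is that of \citet{MR78} and \citet{MR84}, and we iron as in \citet{M81} and \citet{T11}. The composition problem is taken from \citet{K26}, as is the continuity argument that leads from uniqueness to the frontier. In his Appendix B.3, a convex function of the lowest type certifies a lower bound on payoffs in one example. Our upper bound is the mirror image of that device. What we add is that a tight concave certificate exists for every technology and determines the market.

\citet{CS20} solve the buyer's choice of a value distribution for one indivisible good, which is a special case of our model. \citet{BHM23} characterize attainable shares of first-best surplus under constant-elasticity costs. Following \citet{BBM15}, \citet{BHW26} segment a fixed aggregate market. They write consumer surplus as an expected local information rent and subject inverse hazard rates to a majorization constraint. Lemma~\ref{lem:screen} is a single-market counterpart of those two ideas. Our comparisons of maximizers are of the kind introduced by \citet{T78}.

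\section{Model}

\subsection{Payoffs and technology}

A buyer of type $\theta\in\Theta=[\lo,\hi]$, where $\lo<\hi$, obtains $\theta x-t$ from quality $x\in X$ at price $t$, and zero from the outside option. The seller obtains $t-m(\theta)x-C(x)$. Net value is $\nu(\theta)=\theta-m(\theta)$, and $\bar\nu=\nu(\hi)$. Put
\[
 \pi(z)=\max_{x\in X}\{zx-C(x)\},
\]
and let $q(z)$ be the largest maximizer.

\begin{assumption}\label{a:nu}
Net value $\nu$ is continuous and strictly increasing.
\end{assumption}

\begin{assumption}\label{a:C}
The set $X\subseteq[0,\bar x]$ is compact and contains $0$. The cost $C:X\to[0,\infty)$ is lower semicontinuous, $C(0)=0$, and $\pi(\bar\nu)>0$.
\end{assumption}

Both are implied by Assumptions 1--2 of \citet{K26}. The function $\pi$ is convex and nonnegative, and $q$ is its right derivative. Thus $q$ is nondecreasing and upper semicontinuous. Let $z_0=\max\{z:\pi(z)=0\}\in[0,\bar\nu)$. Then $q=0$ below $z_0$ and $q>0$ above it. A type has gains from trade if $\nu(\theta)>z_0$.

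\subsection{Markets and the weighted problems}

A \emph{market} is a distribution $G$ on $\Theta$. An \emph{outcome} is a market together with a mechanism that maximizes profit subject to incentive compatibility and participation. We admit every such mechanism, including those that divide buyers of one type among contracts they like equally. Let $\mathcal V$ be the set of pairs $(\CS,\Pi)$ of consumer surplus and profit generated by outcomes. Write $\TS=\CS+\Pi$ and
\[
 U(\beta)=\max\{c+\beta p:(c,p)\in\mathcal V\}.
\]
The maximum exists because $\mathcal V$ is compact (Lemma~\ref{lem:compact} in the Appendix).

\subsection{The seller's response}

Index buyers by a uniform rank $u\in[0,1)$, so that $\theta=Q(u)$ for the right-continuous quantile $Q$ of $G$. Let $R$ be the least concave majorant of
\[
 \widehat R(u)=(1-u)Q(u)-\int_u^1m(Q(s))\,ds,\qquad \widehat R(1)=0.
\]
The ironed virtual net value is $\phi=-R'_+$. The \emph{wedge} is $h=\nu(Q)-\phi$.

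\begin{lemma}[Screening]\label{lem:screen}
In every market, $q(\phi)$ is a seller-optimal allocation. Every seller-optimal allocation $x$ maximizes $\phi x-C(x)$ almost surely and yields $\Pi=\E[\pi(\phi)]$ and $\CS=\E[hx]$. Moreover, $h\ge0$ and
\begin{equation}\label{eq:tail}
 \E[h\mathbf 1_{\{\theta\ge s\}}]\le\E[(\theta-s)^+]\qquad\text{for all }s\in\Theta.
\end{equation}
\end{lemma}

\section{Optimal Markets and the Pareto Frontier}

\begin{theorem}[Optimal markets for every technology]\label{thm:main}
Let Assumptions~\ref{a:nu}--\ref{a:C} hold.
\begin{enumerate}[label=(\roman*)]
\item For $\beta\ge1$, the only optimal market is $\delta_{\hi}$.
\item For $\beta\in[0,1)$, all optimal outcomes have the same market $G_\beta$ and the same payoffs $(c_\beta,p_\beta)$. The market consists of a positive density on an interval $(\ell_\beta,\hi)$ and an efficiently served atom at $\hi$. Quality is bounded away from zero almost surely. If the lowest feasible type is raised to $a<\hi$, the optimal market becomes $G_\beta$ conditional on $\theta\ge a$.
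\item The Pareto frontier of $\mathcal V$ is $\{(c_\beta,p_\beta):\beta\in[0,1]\}$, and each of its points is implemented by exactly one market. Two weights in $[0,1]$ share a market only if its support contains $\lo$.
\item If $m$ is nondecreasing, (ii) also holds for every $\beta<0$, unless $\pi(\nu(\lo))=U(\beta)=0$. In that case the optimal markets are exactly those concentrated on types without gains from trade, and payoffs are $(0,0)$.
\item Suppose $X=[0,\bar x]$, and $C$ is convex and twice differentiable on $(0,\bar x)$ with $C'(\bar x-)\ge\bar\nu$ and continuous at $\bar x$ and $0$. Whenever (ii) applies, quality is strictly increasing in type.
\end{enumerate}
\end{theorem}

In particular, Theorem 1 of \citet{K26} holds in full without his curvature assumption.

\subsection{Characterization}

Call $\beta<1$ \emph{admissible} if $\beta\ge0$ or $m$ is nondecreasing, and put $\alpha=1-\beta$. Let $\theta_0=\inf\{\theta\in\Theta:\nu(\theta)>z_0\}$. For $r>\beta\pi(y)$, define
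\begin{equation}\label{eq:H}
 H(y,r)=\sup_{z<y}\left\{q(z)-\frac{r-\beta\pi(z)}{y-z}\right\}.
\end{equation}

\begin{proposition}[The value equation]\label{prop:char}
Let $\beta$ be admissible. Exactly one continuous function $V$ on $\Theta$ is constant on $[\lo,\theta_0]$ and satisfies
\begin{equation}\label{eq:ode}
 V>\beta\pi(\nu)\ \text{ and }\ -V'=H(\nu,V)\ \text{ on }(\theta_0,\hi),\qquad V(\hi)=\beta\pi(\bar\nu).
\end{equation}
It is concave and nonincreasing, and $U(\beta)=V(\lo)$. Let $\ell$ be its largest maximizer. Then $\ell<\hi$, and for $\theta\in(\ell,\hi)$ the supremum defining $H(\nu(\theta),V(\theta))$ has a largest maximizer $z(\theta)$. Outside the exceptional case of Theorem~\ref{thm:main}(iv), the unique optimal market is given by
\begin{equation}\label{eq:G}
 1-G_\beta(\theta)=\exp\left\{-\int_\ell^\theta\frac{ds}{\nu(s)-z(s)}\right\},\qquad \ell\le\theta<\hi,
\end{equation}
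with the remaining mass at $\hi$. Almost every type $\theta<\hi$ in it receives $q(z(\theta))$.
\end{proposition}

For example, let $X=\{0,1\}$, $C=m=0$, and $\Theta=[0,1]$. Then $\ell=e^{\beta-1}$, and above $\ell$ we have $V(\theta)=\theta(\beta-\log\theta)$ and $z=0$. At $\beta=0$, \eqref{eq:G} is the equal-revenue distribution of \citet{CS20}.

\subsection{Outline of the proof and role of the assumptions}

\paragraph{Why one equation bounds all markets.}
Write $B=-V'$ and
\[
 L(y,B,z)=(y-z)(q(z)-B)+\beta\pi(z).
\]
Equation \eqref{eq:ode} implies
\begin{equation}\label{eq:hj}
 L(\nu(\theta),B(\theta),z)\le V(\theta)\qquad\text{for all }z\le\nu(\theta).
\end{equation}
The key fact is that $B$ is nonnegative and nondecreasing. We can therefore integrate \eqref{eq:tail} against $dB$, counting an atom of size $B(\lo)$ at $\lo$. This gives $\E[hB(\theta)]\le V(\lo)-\E[V(\theta)]$. Every outcome thus satisfies
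\begin{equation}\label{eq:chain}
 \CS+\beta\Pi\le\E[hq(\phi)+\beta\pi(\phi)]\le\E[V(\theta)+hB(\theta)]\le V(\lo).
\end{equation}

\paragraph{Why curvature is not needed.}
The variable $z$ interacts with $(y,B)$ in $L$ only through $yq(z)+Bz$. Both $\nu$ and $B$ strictly increase on $(\ell,\hi)$, so every maximizer at a higher type is at least every maximizer at a lower one. However many local maxima $L$ has, its global maximizer is unique outside a countable set of types.

\paragraph{The two monotonicity requirements.}
Neither can be dropped if the theorem is to hold on every subinterval of types. If $\nu(a)\ge\nu(b)$ for some $a<b$, part (i) fails on $[a,b]$.

Suppose instead that Assumption~\ref{a:nu} holds, but $m(a)>m(b)$ for some $a<b$ with $\nu(a)>0$. Choose $\beta<0$ so that $\psi(\theta)=\theta-\beta m(\theta)$ is larger at $a$ than at $b$, and move $a$ to a maximizer of $\psi$ on $[a,b]$. Take $X=\{0,1\}$ and $C=0$. The seller can post the price $a$, so $\Pi\ge a-\E[m]$. Hence
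\[
 \CS+\beta\Pi=\TS-\alpha\Pi\le\E[\psi]-\alpha a\le\beta\nu(a).
\]
The market $\delta_a$ attains this bound, so part (iv) fails on $[a,b]$.

\section{The Surplus Set and Segmentation}

Let $P^{\min}$ and $P^{\max}=\pi(\bar\nu)$ be the extreme attainable profits, and put $\Gamma(p)=\max\{c:(c,p)\in\mathcal V\}$. If buyers can be placed in observable segments of freely chosen composition, the attainable payoffs form the convex hull of $\mathcal V$.

\begin{theorem}[The surplus set for every technology]\label{thm:geom}
Let Assumptions~\ref{a:nu}--\ref{a:C} hold and let $m$ be nondecreasing.
\begin{enumerate}[label=(\roman*)]
\item The function $\Gamma$ is continuous and strictly concave on $[P^{\min},P^{\max}]$. Hence segmentation does not raise maximum consumer surplus at any profit. For $p>P^{\min}$, exactly one market implements $(\Gamma(p),p)$.
\item If $\pi(\nu(\lo))\le p\le P^{\max}$, then $(c,p)\in\mathcal V$ if and only if $0\le c\le\Gamma(p)$.
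\item The set $\mathcal V$ is convex whenever $P^{\min}=\pi(\nu(\lo))$. This is the case if $m$ is constant or if $\lo$ has no gains from trade.
\end{enumerate}
\end{theorem}

This removes the strong curvature assumption from Theorems 2(i)--(ii) and 3 of \citet{K26}. Part (ii) also covers type-dependent costs when every type has gains from trade. His Example 1 shows that $\mathcal V$ can then be nonconvex at profits below $\pi(\nu(\lo))$. To prove (ii), we lower the highest feasible type and let the frontier sweep through the interior of the set.

\section{Extension to Nonseparable Payoffs}\label{sec:general}

Now let the buyer obtain $v(\theta,x)-t$, and let $S(\theta,x)$ be total surplus.

\subsection{A general bound and a sufficient condition}

\begin{assumption}\label{a:gen}
$X=[0,\bar x]$ with $\bar x>0$. The functions $v$ and $S$ are $C^3$ and vanish at $x=0$. They satisfy $v_{\theta x}>0$, $S_{\theta x}>0$, $S_{xx}<0$, and $S_x(\hi,\bar x)=0$.
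\end{assumption}

Put $S^*(\theta)=\max_xS(\theta,x)$. Where $S_x>0$, let $w=v_{\theta x}/S_x$. This is the hazard rate at which $x$ satisfies the seller's first-order condition for type $\theta$. For $\beta\in[0,1)$, the value equation becomes
\begin{equation}\label{eq:gode}
 -V'=\max\Big\{0,\ \sup_{x:\,S_x>0}\big[\alpha v_\theta-(V-\beta S)w\big]\Big\},\qquad V(\hi)=\beta S^*(\hi).
\end{equation}

\begin{theorem}[Nonseparable payoffs]\label{thm:gen}
Let Assumption~\ref{a:gen} hold and let $\beta\in[0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Exactly one continuous $V$ solves \eqref{eq:gode} with $V>\beta S^*$ on $[\lo,\hi)$. Every outcome satisfies $\CS+\beta\Pi\le V(\lo)$.
\item Suppose also that
\begin{equation}\tag{M}\label{eq:M}
 w_x>0>w_\theta,\qquad w_x\text{ is nonincreasing in }\theta,\qquad v_{\theta\theta x}\ge0.
\end{equation}
Then exactly one market attains the bound. It consists of a positive density on an interval $(\ell,\hi)$ and an efficiently served atom at $\hi$. Quality is strictly increasing and bounded away from zero. The weights in $[0,1]$ trace the Pareto frontier, and each efficient payoff is implemented by one market.
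\end{enumerate}
\end{theorem}

When $v=\theta x$, condition \eqref{eq:M} says only that $-S_{xx}/S_x^2$ is nonincreasing in $\theta$. It restricts how curvature varies across types, and it is automatic when cost is $m(\theta)x+C(x)$.

\subsection{Why single crossing is not enough}

Theorem~\ref{thm:main} allows finitely many qualities. With nonseparable preferences, two units suffice to overturn it.

\begin{example}[A nonconcave frontier]\label{ex}
Let $X=\{0,1,2\}$ and $\Theta=[\lo,3/2]$, with no cost. The first unit is worth $\theta$ and the second is worth $\frac14\max\{\theta,\theta^2\}$. Values are thus private and concave in quantity, and they satisfy strict single crossing. There is $\lo\in(0,1)$ for which exactly two markets are optimal at $\beta=1/4$. Moreover, some Pareto efficient payoff solves no weighted problem and is Pareto dominated by a segmentation.
\end{example}

\section{Conclusion}

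In the separable model, uniqueness of efficient markets and their recovery by weighted problems hold for every cost of quality. What can overturn them is the way type and quality interact in payoffs. We have not determined the least consumer surplus at profits below $\pi(\nu(\lo))$, or whether $(\Gamma(P^{\min}),P^{\min})$ is uniquely implemented when every type has gains from trade. Condition \eqref{eq:M} is sufficient, and we do not claim that it is necessary.

\appendix
\section*{\LARGE Appendix}

\section{Optimal Markets and the Pareto Frontier}

\subsection{The seller's response and compactness}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
The curve $\widehat R$ is bounded, upper semicontinuous, and continuous at $0$ and $1$. Hence $R$ is continuous, equals $\widehat R$ at both endpoints, and is affine on each component of the open set $\{R>\widehat R\}$. In particular, $\phi$ is integrable and $R(u)=\int_u^1\phi$.

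Take a feasible mechanism and order identical types by quality. Then $x(u)$ is nondecreasing. After changing countably many ranks, we may take $(x,t)$ right-continuous. Let $dx$ include an atom $x(0)$ at zero. Participation gives $t(0)\le Q(0)x(0)$. Incentive compatibility gives $t(u')-t(u)\le Q(u')[x(u')-x(u)]$ for $u<u'$. Summing over ever finer partitions yields $t(u)\le\int_{[0,u]}Q\,dx$, and the payments on the right implement $x$. By Fubini's theorem, the best profit from $x$ is
\[
 \int\widehat R\,dx-\E[C(x)]\le\int R\,dx-\E[C(x)]=\E[\phi x-C(x)]\le\E[\pi(\phi)].
\]
The allocation $q(\phi)$ is constant on each component of $\{R>\widehat R\}$, so it makes both inequalities tight. Every optimal allocation must then do the same. Subtracting profit from $\TS=\E[\nu x-C(x)]$ gives $\CS=\E[hx]$.

If $R(a)=\widehat R(a)$ and $b>a$, then $R(a)-R(b)\le\widehat R(a)-\widehat R(b)\le\int_a^b\nu(Q)$. Thus $h(a)\ge0$. On a component of $\{R>\widehat R\}$, $\phi$ keeps its value at the left endpoint while $\nu(Q)$ does not fall. So $h\ge0$ everywhere.

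Finally, let $a=\Pr(\theta<s)$. If $a=1$, \eqref{eq:tail} is trivial. Otherwise $Q(a)\ge s$, so $\int_a^1\phi\ge\widehat R(a)\ge\int_a^1[s-m(Q)]$. This rearranges to \eqref{eq:tail}.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
The set $\mathcal V$ is compact under Assumptions~\ref{a:nu}--\ref{a:C}, under Assumption~\ref{a:gen}, and in Example~\ref{ex}.
\end{lemma}

\begin{proof}
We use the notation $(v,S)$ in all three cases. Given a mechanism, let every type choose from the closure of its menu and the outside option. Choices $\xi(\theta)$ are monotone in type. By the envelope theorem \citep{MS02}, the indirect utility $W$ is Lipschitz, with $W'=v_\theta(\theta,\xi(\theta))$ almost everywhere.

We first show that maximal profit $\Pi(G)$ is weakly lower semicontinuous. Fix an outcome for $G$. Partition $\Theta$ into intervals of length at most $\delta$ whose common endpoints are not atoms of $G$. Give each interval of positive mass the quality of one of its buyers whose surplus is at least the interval's average. Give every other interval a quality chosen by one of its types. This step allocation is monotone and lies within $\delta\bar x$ of $\xi$ in $L^1$. Implement it with zero rent at $\lo$. As $\delta\to0$, rents rise by at most $o(1)$. Surplus falls by at most $o(1)$, since the functions $S(\cdot,x)$ are equicontinuous. Profit per type under this menu is bounded and $G$-almost everywhere continuous. Therefore $G_n\Rightarrow G$ implies $\liminf\Pi(G_n)\ge\Pi(G)$.

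Now take a sequence of outcomes $(Q_n,x_n,W_n)$. The $W_n$ are uniformly Lipschitz, and they are bounded because profit is nonnegative. By the Helly and Arzel\`a--Ascoli theorems, along a subsequence $(Q_n,x_n)$ converges almost everywhere and $W_n$ converges uniformly. The incentive and participation inequalities pass to the limit, and consumer surplus converges. Since $S$ is upper semicontinuous and bounded above, Fatou's lemma shows that the limit mechanism earns at least $\limsup\Pi(G_n)$. By lower semicontinuity, it is optimal for the limit market and profits converge.
\end{proof}

\subsection{The value equation}

Fix an admissible $\beta$ and put $\kappa=\min\{1,1/\alpha\}$. For increments to the right, note that $0<\Delta\nu\le\Delta\theta$ when $\beta<0$.

Let $D=r-\beta\pi(y)>0$. The expression in \eqref{eq:H} equals
\begin{equation}\label{eq:Hbound}
 q(z)-\beta\,\frac{\pi(y)-\pi(z)}{y-z}-\frac{D}{y-z}\le\alpha\bar x-\frac{D}{y-z},
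\end{equation}
because the difference quotient lies in $[q(z),\bar x]$. The expression tends to zero as $z\to-\infty$. Hence $0\le H\le\alpha\bar x$, and only those $z$ with $y-z\ge D/(\alpha\bar x)$ matter. It follows that $H$ is locally Lipschitz, and that the supremum is attained when $H>0$. Clearly $H$ is nonincreasing in $r$. We also have
\begin{equation}\label{eq:pos}
 y>z_0\ \text{ and }\ r\le0\quad\Longrightarrow\quad H(y,r)>0.
\end{equation}
Indeed, for $z$ slightly above $z_0$, $L(y,0,z)\ge q(z)[y-z-|\beta|(z-z_0)]>0\ge r$.

\begin{lemma}[Concavity]\label{lem:concave}
Suppose $V>\beta\pi(\nu)$ and $B:=-V'=H(\nu,V)$ on an open interval. Then $B$ is nondecreasing. If $B(\theta)>0$ and $z$ is a maximizer at $\theta$, then $B(\theta)\le\alpha q(z)$, and the lower right Dini derivative of $B$ at $\theta$ is at least $\kappa B(\theta)/(\nu(\theta)-z)$.
\end{lemma}

\begin{proof}
Write $x=q(z)$, $d=\nu(\theta)-z$, and $B=B(\theta)$. Inequality \eqref{eq:hj} holds on the interval, with equality at $(\theta,z)$. Apply it at $z'$ slightly above $z$ and use $q(z')\ge x$. This gives $\beta[\pi(z')-\pi(z)]\le(z'-z)(x-B)$. Letting $z'\downarrow z$ yields $B\le\alpha x$.

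Next apply \eqref{eq:hj} at $\theta+\Delta\theta$ with the same $z$, and subtract the equality at $\theta$:
\[
 (d+\Delta\nu)\,\Delta B\ge(x-B)\,\Delta\nu+B\,\Delta\theta+o(\Delta\theta).
\]
If $\beta\ge0$, then $x\ge B$. If $\beta<0$, then $(x-B)\Delta\nu\ge(1/\alpha-1)B\,\Delta\theta$. In both cases the right side is at least $\kappa B\,\Delta\theta+o(\Delta\theta)$, which proves the bound. Where $B=0$, the Dini derivative is nonnegative because $B\ge0$. Since $B$ is continuous, it is nondecreasing.
\end{proof}

\begin{lemma}[Strict slack]\label{lem:slack}
Let $\theta_1<\hi$ and $\nu(\theta_1)>z_0$. Suppose $V$ is continuous, concave, and nonincreasing on $[\theta_1,\hi]$ and satisfies \eqref{eq:hj} almost everywhere, with $B=-V'_+$. Then $V(\theta_1)>\beta\pi(\nu(\theta_1))$.
\end{lemma}

\begin{proof}
Taking $z=\nu(\theta)$ shows that $V\ge\beta\pi(\nu)$. Suppose equality holds at $\theta_1$, and put $x=q(\nu(\theta_1))>0$. Taking $z=\nu(\theta_1)$ gives, for almost every $\theta=\theta_1+\Delta\theta$,
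\[
 (x-B(\theta))\,\Delta\nu\le V(\theta)-V(\theta_1)\le-B(\theta_1)\,\Delta\theta\le-B(\theta_1)\,\Delta\nu.
\]
For $\beta<0$, the last step uses $\Delta\nu\le\Delta\theta$. For $\beta\ge0$, it holds because $V\ge\beta\pi(\nu)\ge V(\theta_1)$ forces $B(\theta_1)=0$. Thus $x\le B(\theta)-B(\theta_1)$, which contradicts right-continuity of $B$.
\end{proof}

\subsection{The unique market}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
\emph{1. Construction of $V$.} Since $H$ is nonincreasing in $r$, any two solutions of the differential equation satisfy
\begin{equation}\label{eq:contract}
 |V_1-V_2|\ \text{ is nondecreasing in }\theta.
\end{equation}
This gives uniqueness. For existence, solve the equation backward from $V_\varepsilon(\hi)=\beta\pi(\bar\nu)+\varepsilon$. The solution is $\alpha\bar x$-Lipschitz, and it is concave by Lemma~\ref{lem:concave}. By Lemma~\ref{lem:slack} it cannot reach $\beta\pi(\nu)$ above $\theta_0$, so it exists on $(\theta_0,\hi]$.

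By \eqref{eq:contract}, $V_\varepsilon$ converges uniformly as $\varepsilon\downarrow0$ to a concave, nonincreasing, Lipschitz function $V$. Concavity makes the derivatives converge almost everywhere, so $V$ satisfies \eqref{eq:hj} almost everywhere. Lemma~\ref{lem:slack} shows that $D:=V-\beta\pi(\nu)$ is positive at every $\theta<\hi$ with $\nu(\theta)>z_0$. Passing to the limit in the integrated equation now gives \eqref{eq:ode}.

Extend $V$ as a constant below $\theta_0$. Put $B=-V'_+$ and $B(\hi)=B(\hi-)$. Then \eqref{eq:hj} holds on all of $\Theta$. At $\theta_0$ and $\hi$ it follows by taking limits. Below $\theta_0$ its left side is zero and $V=D(\theta_0)\ge0$. Hence \eqref{eq:chain} holds for every outcome.

\medskip\noindent\emph{2. The maximizers.} Letting $z\uparrow\bar\nu$ in \eqref{eq:hj} at $\hi$ gives $B(\hi)\ge\alpha q(\bar\nu-)>0$. So $\theta_0\le\ell<\hi$. On $(\ell,\hi)$, $B$ is positive, and it is strictly increasing by Lemma~\ref{lem:concave}.

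Let $z$ and $z'$ be maximizers at types $\theta<\theta'$ in this interval. If $z'<z$, both are feasible at both types. Adding the two optimality inequalities gives
\[
 [\nu(\theta')-\nu(\theta)][q(z)-q(z')]+[B(\theta')-B(\theta)](z-z')\le0,
\]
which is impossible. Thus $z\le z'$, and the maximizer is unique outside a countable set.

Put $d(\theta)=\nu(\theta)-z(\theta)$. By Lemma~\ref{lem:concave}, $q(z(\theta))>0$, so $z(\theta)\ge z_0$. Together with \eqref{eq:Hbound} and the Dini bound, this gives
\begin{equation}\label{eq:d}
 \frac{D(\theta)}{\alpha\bar x}\le d(\theta)\le\nu(\theta)-z_0,\qquad
 \int_\theta^{\hi}\frac{ds}{d(s)}\le\frac1\kappa\log\frac{B(\hi)}{B(\theta)}<\infty .
\end{equation}

\medskip\noindent\emph{3. Consequences of equality.} Take an outcome with $\CS+\beta\Pi=V(\lo)$. Then, almost surely, $hx=hq(\phi)$ and \eqref{eq:hj} is tight at $(\theta,\phi)$. In particular, $h>0$ almost surely where $D(\theta)>0$.

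Also, \eqref{eq:tail} is tight for $dB$-almost every $s$. Such $s$ are dense in $(\ell,\hi)$ and both sides of \eqref{eq:tail} are left-continuous, so it is tight on $(\ell,\hi]$. Hence
\begin{equation}\label{eq:measure}
 \E[h\mathbf 1_{\{\theta\in A\}}]=\int_A(1-G(s))\,ds\qquad\text{for Borel }A\subseteq(\ell,\hi].
\end{equation}
Thus $G$ is absolutely continuous on $(\ell,\hi)$. It gives no mass to the types with several maximizers, so $h=d(\theta)$ and $x=q(z(\theta))$ almost surely on this interval. Now \eqref{eq:measure} says that the hazard rate is $1/d$:
\begin{equation}\label{eq:hazard}
 1-G(\theta)=(1-G(a))\exp\left\{-\int_a^\theta\frac{ds}{d(s)}\right\},\qquad \ell<a<\theta<\hi.
\end{equation}
Taking $A=\{\hi\}$ gives $h=0$ on any top atom, which is therefore served efficiently.

\medskip\noindent\emph{4. The exceptional case.} Suppose $D(\ell)=0$. By Step 1, $\ell=\theta_0$, $\nu(\ell)=z_0$, and $V(\lo)=0$. Since $V(\lo)>V(\hi)$, we have $\beta<0$. Markets on $[\lo,\theta_0]$ yield $(0,0)$ and attain the bound. By \eqref{eq:d}, $d(s)\le s-\ell$. Letting $a\downarrow\ell$ in \eqref{eq:hazard} shows that no optimal market has mass above $\theta_0$.

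Conversely, suppose $\pi(\nu(\lo))=V(\lo)=0$. Then $\nu(\theta_0)=z_0$, and \eqref{eq:pos} gives $\ell=\theta_0$. So $D(\ell)=0$.

\medskip\noindent\emph{5. Attainment.} From now on let $D(\ell)>0$. By \eqref{eq:d}, $1/d$ is integrable on $(\ell,\hi)$. So \eqref{eq:G} defines a market with a top atom and a density bounded away from zero. Its quantile is Lipschitz. Almost everywhere, $-\widehat R'$ equals $z(Q)$ below the atom and $\bar\nu$ on it. Thus $\widehat R$ is concave, and $h$ equals $d(\theta)$ below the atom and zero on it. With the allocation $q(\phi)$, \eqref{eq:hj} is tight almost surely, and \eqref{eq:tail} is tight on $[\ell,\hi]$, which carries $dB$. Hence $U(\beta)=V(\lo)$.

\medskip\noindent\emph{6. No mass at or below $\ell$.} By continuity, $B(\ell)=H(\nu(\ell),V(\ell))$. If $V(\ell)\le0$, then $D(\ell)>0$ forces $\nu(\ell)>z_0$. So \eqref{eq:pos} gives
\begin{equation}\label{eq:either}
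 V(\ell)>0\quad\text{or}\quad B(\ell)>0.
\end{equation}
Take any optimal outcome. Comparing \eqref{eq:tail} at $s=\ell$ with \eqref{eq:measure} gives $\E[h\mathbf 1_{\{\theta=\ell\}}]=0$. Since $D(\ell)>0$, there is no atom at $\ell$.

Suppose $\ell>\lo$. Then $B(\ell)=0$. This follows from continuity of $B$ if $\ell>\theta_0$, and from $H(z_0,r)=0$ for $r>0$ if $\ell=\theta_0$. Hence $V(\ell)>0$. If \eqref{eq:hj} were tight at $(\theta,\phi)$ with $\theta<\ell$, then $L(\nu(\theta),0,\phi)=V(\ell)>0$, so $q(\phi)>0$. It would follow that $L(\nu(\ell),0,\phi)>V(\ell)$, contradicting \eqref{eq:hj} at $\ell$. Thus $G(\ell)=0$, and \eqref{eq:hazard} yields \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We have $\CS+\beta\Pi\le\beta\,\TS\le\beta\pi(\bar\nu)$, with equality throughout exactly at $\delta_{\hi}$.

(ii) and (iv). The preceding proof gives uniqueness, the form of the market, and the exceptional case. Raising the lowest feasible type to $a$ restricts $V$ to $[a,\hi]$. This replaces $\ell$ by $\max\{a,\ell\}$ in \eqref{eq:G}, which is conditioning. For $x=q(z(\theta))$, Lemma~\ref{lem:concave} gives $x\ge B(\theta)/\alpha$. Since $\pi(z)\le zx$, we also have $V(\theta)=L(\nu,B,z)\le(\nu-z)x+\pi(z)\le\bar\nu x$. By \eqref{eq:either} and monotonicity, quality is bounded away from zero.

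(iii) The set $\mathcal V$ is compact and each weight has one maximizing payoff, so $\beta\mapsto(c_\beta,p_\beta)$ is continuous. Uniqueness also makes each such payoff efficient for $\beta\in[0,1]$. Conversely, an efficient $(c,p)$ has $p_0\le p\le p_1$, so $p=p_\beta$ for some $\beta\in[0,1]$. Optimality gives $c\le c_\beta$, and efficiency gives equality. Any market implementing this payoff is optimal at $\beta$, and is therefore unique.

Suppose $\beta_1\ne\beta_2$ share a market with $\ell>\lo$. Both weights are below one, and they have the same payoffs and the same $z$ almost everywhere. By Step 6, $B_1(\ell)=B_2(\ell)=0$. Subtract the two equalities in \eqref{eq:hj} and let $\theta\downarrow\ell$:
\[
 (\beta_1-\beta_2)\,\pi(z(\ell+))=V_1(\ell)-V_2(\ell)=(\beta_1-\beta_2)\,\Pi.
\]
But the top atom makes $\Pi=\E[\pi(\phi)]>\pi(z(\ell+))$, a contradiction.

(v) For $\theta\in(\ell,\hi)$, the quality $x=q(z(\theta))$ lies in $(0,\bar x)$, and $z(\theta)=C'(x)$. By \eqref{eq:hj}, $x$ is a local maximizer of
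\[
 \xi\mapsto[\nu(\theta)-C'(\xi)][\xi-B(\theta)]+\beta[\xi C'(\xi)-C(\xi)].
\]
Hence $\nu(\theta)-C'(x)=C''(x)[\alpha x-B(\theta)]$. For fixed $x$, the left side strictly increases with $\theta$ and the right side does not increase. No two types therefore share a quality. Each also receives less than the top type, since $z(\theta)<\bar\nu$.
\end{proof}

\section{The Surplus Set and Segmentation}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
(i) Every real $\beta$ now has a unique maximizing payoff, which is continuous in $\beta$. For $\beta<0$, comparison with a minimum-profit outcome gives $p_\beta-P^{\min}\le P^{\max}/|\beta|$. So each $p\in(P^{\min},P^{\max}]$ equals $p_\beta$ for some $\beta\le1$. Since $p>0$, that weight is not exceptional, and its market is unique. Moreover,
\begin{equation}\label{eq:dual}
 \Gamma(p)=\inf_{\beta\le1}\{U(\beta)-\beta p\}
\end{equation}
for these $p$, and the infimum is attained.

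The right side of \eqref{eq:dual} is concave and upper semicontinuous, hence continuous on $[P^{\min},P^{\max}]$. It bounds $\Gamma$ from above, so closedness of $\mathcal V$ extends \eqref{eq:dual} to $P^{\min}$. An affine piece of $\Gamma$ would give some weight several maximizing payoffs. Thus $\Gamma$ is strictly concave, and the convex hull of $\mathcal V$ lies below it.

(ii) Fix $p\in(\pi(\nu(\lo)),P^{\max})$ and define $b_p$ by $\pi(\nu(b_p))=p$. For $b\in[b_p,\hi]$, use the subscript $b$ for the economy with types $[\lo,b]$. Formula \eqref{eq:dual} applies to $\Gamma_b(p)$. The market $\delta_{\lo}$ shows that $U_b(\beta)-\beta p\ge|\beta|[p-\pi(\nu(\lo))]$ for $\beta<0$, while $\Gamma_b(p)\le P^{\max}$. The infimum can therefore be restricted to a compact interval of weights that does not depend on $b$.

For $b'<b$ and $\beta<1$, the functions $V_b$ and $V_{b'}$ solve the same equation below $b'$. By \eqref{eq:contract},
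\[
 |U_b(\beta)-U_{b'}(\beta)|\le|V_b(b')-\beta\pi(\nu(b'))|\le(\alpha+|\beta|)\,\bar x\,(b-b').
\]
The outer inequality also holds at $\beta=1$. Hence $b\mapsto\Gamma_b(p)$ is continuous. It equals $0$ at $b_p$ and $\Gamma(p)$ at $\hi$, and each $(\Gamma_b(p),p)$ lies in $\mathcal V$. The intermediate value theorem proves the claim for this $p$. The two endpoint profits follow because $\mathcal V$ is closed and $\Gamma$ is continuous.

(iii) If $P^{\min}=\pi(\nu(\lo))$, parts (i) and (ii) describe all of $\mathcal V$ and show that it is convex. The market $\delta_{\lo}$ always gives $0\le P^{\min}\le\pi(\nu(\lo))$, which settles the case without gains from trade at $\lo$. If $m$ is constant, offering $q(\nu(\lo))$ at price $\lo\,q(\nu(\lo))$ earns $\pi(\nu(\lo))$ in every market.
\end{proof}

\section{Nonseparable Payoffs}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
\emph{1. The equation.} Fix $N>\max v_\theta/v_{\theta x}$. For $r>\beta S^*(\theta)$, put
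\[
 k(\theta,x,r)=\frac{r-\beta S}{\max\{S_x,\ (r-\beta S)/N\}}\in(0,N].
\]
This function is locally Lipschitz, nondecreasing in $r$, and nonincreasing in $\theta$. The right side of \eqref{eq:gode} equals the positive part of $\max_{x\in X}[\alpha v_\theta-v_{\theta x}k(\theta,x,V)]$. So \eqref{eq:contract} holds, which gives uniqueness. The solutions $V_\varepsilon$ with terminal value $\beta S^*(\hi)+\varepsilon$ are nonincreasing, exist on $\Theta$, and converge uniformly to some $V\ge\beta S^*(\hi)$.

If $\beta>0$, then $V>\beta S^*$ below $\hi$. If $\beta=0$ and $V$ vanished near $\hi$, the choice $x=\bar x/2$ would keep $-V_\varepsilon'$ bounded away from zero near $\hi$, a contradiction. Thus $V>\beta S^*$ on $[\lo,\hi)$ in both cases, and $V$ solves \eqref{eq:gode} there. Put $B=-V'$.

\medskip\noindent\emph{2. The bound.} Strict concavity of $S$ makes the seller treat identical types alike. By the envelope theorem, she chooses a nondecreasing $x:\Theta\to X$ to maximize
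\[
 \int S\,dG-\int(1-G)\,v_\theta\,d\theta=\TS-\CS.
\]
Let $x$ be optimal and fix $\delta>0$. For small $\eta>0$, the allocation $[x-\eta\,k(\theta,x,V+\delta)]^+$ is nondecreasing. Differentiate profit at $\eta=0$, and then let $\delta\downarrow0$. With $K(\theta)=\mathbf 1_{\{x(\theta)>0\}}\lim_{\delta\downarrow0}k(\theta,x(\theta),V(\theta)+\delta)$, bounded convergence gives
\[
 \int(1-G)\,v_{\theta x}K\,d\theta\le\int S_xK\,dG.
\]
By \eqref{eq:gode} and the definition of $k$,
\begin{equation}\label{eq:two}
 \alpha v_\theta-v_{\theta x}K\le B\quad\text{on }[\lo,\hi),\qquad S_xK\le V-\beta S\quad\text{on }\Theta.
\end{equation}
Therefore $\CS+\beta\Pi=\alpha\,\CS+\beta\,\TS\le\int(1-G)B\,d\theta+\int V\,dG=V(\lo)$.

\medskip\noindent\emph{3. Attainment.} Assume \eqref{eq:M}. Where $S_x>0$, put $F=\alpha v_\theta-(V-\beta S)w$. This function strictly increases with $\theta$, and its domain expands, so $B$ is nondecreasing. Concavity gives $S^*(\hi)-S(\hi,x)\le(\bar x-x)S_x(\hi,x)$. Hence $F(\hi,x)>0$ for $x$ near $\bar x$, and $\ell:=\inf\{\theta:B(\theta)>0\}<\hi$.

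For $\theta\in(\ell,\hi)$, $F(\theta,\cdot)$ is negative at zero and tends to $-\infty$ at the efficient quality, so its maximizers are interior. On this interval of types, $F_x=v_{\theta x}-(V-\beta S)w_x$ strictly increases with $\theta$. Every selection $x^*$ of maximizers is therefore strictly increasing, and the maximizer is unique outside a countable set. Put $w^*(\theta)=w(\theta,x^*(\theta))$.

For $\theta'>\theta$, evaluating $F$ at $(\theta',x^*(\theta))$ gives $B(\theta')-B(\theta)\ge[V(\theta)-V(\theta')]w^*(\theta)$. So $w^*\le B'/B$ almost everywhere, and $w^*$ is integrable near $\hi$. Near $\ell$, $F>0$ gives $(V-\beta S^*)w^*\le\alpha v_\theta(\theta,x^*)$. Thus $w^*$ is bounded there. Since $w$ is bounded away from zero and $v_\theta(\theta,0)=0$, we also get $x^*(\ell+)>0$.

Let $G^*$ have hazard rate $w^*$ on $(\ell,\hi)$ and its remaining, positive mass at $\hi$. Because $w_x>0$, the virtual surplus $S-v_\theta/w^*$ is maximized at $x^*$. The seller thus offers $x^*$, with zero below $\ell$ and $\bar x$ at the top. Since $\alpha v_\theta+\beta Sw^*=B+Vw^*$, the objective equals
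\[
 \int_\ell^{\hi}(1-G^*)(B+Vw^*)\,d\theta+G^*(\{\hi\})V(\hi)=V(\ell)=V(\lo).
\]

\medskip\noindent\emph{4. Uniqueness.} Let $(G,x)$ attain the bound, and put $\tau=\max\supp G$. The first inequality in \eqref{eq:two} is tight for almost every $\theta<\tau$. Since $F<0$ below $\ell$, we get $x=0$ below $\min\{\ell,\tau\}$, and $x=x^*$ almost everywhere on $(\ell,\tau)$. The second inequality is tight $G$-almost surely, so $x>0$ and $S_x>0$ almost surely below $\hi$. This rules out an atom at $\tau$ if $\tau<\hi$, because the seller could raise its quality at no cost in rents. It follows that $\tau>\ell$ and that $G$ has no mass below $\ell$.

For smooth $\chi$ with compact support in $(0,\bar x)$, the allocations $x\pm\eta\chi(x)$ are feasible for small $\eta$. Hence $\int\chi(x)\,d\mu=0$, where $d\mu=S_x\,dG-(1-G)v_{\theta x}\,d\theta$. Since $x$ is strictly increasing on $[\ell,\tau]$, $\mu$ vanishes on $\{0<x<\bar x\}$. So $G$ has no atom at $\ell$ and has hazard rate $w^*$ on $(\ell,\tau)$. Integrability of $w^*$ leaves an atom at $\tau$. Therefore $\tau=\hi$ and $G=G^*$.

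The market determines profit, and the value then determines consumer surplus. The claims about the frontier follow from Lemma~\ref{lem:compact}, as in the proof of Theorem~\ref{thm:main}(i) and (iii).
\end{proof}

\begin{proof}[Verification of Example~\ref{ex}]
Write the value of the second unit as $a(\theta)=\theta\rho(\theta)$, where $\rho=\frac14\max\{1,\theta\}$. Let $\bar G(s)=\Pr(\theta\ge s)$. The seller picks cutoffs $\tau\le s$ for the two units and earns $\tau\bar G(\tau)+a(s)\bar G(s)$. Since $\rho$ is nondecreasing, the two terms have ordered maximizers. Optimal cutoffs therefore maximize each term separately.

Put $r=\tau\bar G(\tau)\in[\lo,\tau]$. Then $\bar G(\theta)\le\min\{r/\theta,\ r\rho(s)/a(\theta)\}$. As $\CS=\int_\tau^s\bar G+\int_s^{3/2}(1+a')\bar G$, we obtain
\[
 \Pi\le r[1+\rho(s)],\qquad \CS\le r[\Lambda(s)-\log r],\qquad
 \Lambda(s):=\log s+\rho(s)\int_s^{3/2}\frac{1+a'}{a}\,d\theta .
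\]
For $r=\lo$ and any $s$, both bounds are attained, and only by $\tau=\lo$ and the market that meets the bound on $\bar G$. Call this outcome $O_s$.

Let $J=\Lambda+\frac14(1+\rho)$. Direct integration gives
\[
 J(s)=\begin{cases}J(1)-\frac14\log s,&s\le1,\\[2pt]
 \log s+\frac54-\frac{29}{48}s+\frac s2\log\frac{3}{2s},&s\ge1.\end{cases}
\]
On $[1,3/2]$, $J$ is strictly concave, with $J(1)<0.85$, $0<J'(1+)<0.1$, and $J'(1.1)<0$. Its maximizer $s^*$ on that interval lies in $(1,1.1)$, and $M:=J(s^*)$ satisfies $0<M-J(1)<0.01$. Set $\lo=e^{-4[M-J(1)]}$. Then $J$ is maximized on $\Theta$ exactly at $\lo$ and $s^*$.

Every outcome has $\CS+\frac14\Pi\le r(M-\log r)$. This bound strictly decreases for $r\ge\lo$, because $M-\log\lo<0.9$. The optimal outcomes are therefore $O_{\lo}$ and $O_{s^*}$. Their markets differ. Denote their payoffs by $(c_A,p_A)$ and $(c_B,p_B)$, so that $p_A<p_B$.

Since $\Lambda'(s^*)=-1/16$, an outcome $O_s$ with $s$ slightly below $s^*$ has $\CS>c_B$ and $\Pi>p_A$. By compactness, some efficient payoff $(c,p)$ satisfies the same two inequalities. It is not optimal at $\beta=1/4$, so $p<p_B$ and it lies strictly below the chord between the two optimal payoffs. A segmentation into $O_{\lo}$ and $O_{s^*}$ thus gives more consumer surplus at profit $p$. In particular, $(c,p)$ solves no weighted problem.
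\end{proof}

\end{document}
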